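# The lattice conjecture for almost commutative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Blanc's Chern character $\mathbf K^{\rm top}(A)\wedge H\mathbb C\to \mathrm{HP}(A)$ is an equivalence for every quotient $A$ of the enveloping algebra of a finite-dimensional complex Lie algebra. More generally, this holds for every filtered algebra whose associated graded algebra is commutative, finitely generated, and generated in degrees $0$ and $1$. The class contains the finitely generated commutative algebras and the finite-dimensional algebras. No regularity is assumed. We also show that the periodic cyclic homology of these algebras is finite-dimensional.

Key words: topological K-theory, periodic cyclic homology, enveloping algebras, Lie algebroids.

## 0 Introduction

The de Rham cohomology of a complex variety is defined by algebra alone, but it contains a rational lattice which comes from topology. For a dg-category $T$ over $\mathbb C$, periodic cyclic homology replaces de Rham cohomology, and Katzarkov, Kontsevich and Pantev [KKP] asked for the lattice. Blanc [Bl1, Bl2] constructed a candidate, the topological K-theory of $T$, together with a Chern character
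$$\mathrm{Ch}:\mathbf K^{\rm top}(T)\wedge H\mathbb C\longrightarrow \mathrm{HP}(T).$$
His *lattice conjecture* predicts that $\mathrm{Ch}$ is an equivalence when $T$ is smooth and proper. As in [Kh], we say that an arbitrary $T$ has the *lattice property* if $\mathrm{Ch}$ is an equivalence. The thesis [Bl1] proves this property for smooth schemes and, with a variant of $\mathbf K^{\rm top}$, for finite-dimensional algebras.

A finitely generated commutative algebra and a finite-dimensional algebra are both quotients of the enveloping algebra of a finite-dimensional Lie algebra. We show that this alone implies the lattice property.

### 0.1 Description of the main results

**Definition 0.1.** An algebra $A$ is *almost commutative* if it has an exhaustive algebra filtration $A_0\subset A_1\subset\cdots$ such that $\operatorname{gr}A$ is commutative, finitely generated, and generated in degrees $0$ and $1$.

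The classical definition also requires $A_0=\mathbb C$, and then describes exactly the quotients $U(\mathfrak g)/J$ with $\dim\mathfrak g<\infty$. Ours also includes all quotients of enveloping algebras of Lie algebroids on affine schemes of finite type.

**Theorem 0.2** (see Thm. 4.2). *Every almost commutative algebra $A$ has the lattice property, and the spaces $\mathrm{HP}_i(A)$ are finite-dimensional.*

The lattice property extends to connective dg-algebras with almost commutative $H^0$, and to sheaves of almost commutative algebras (Cor. 4.3). Both parts of Theorem 0.2 come from the following vanishing theorem.

**Theorem 0.3** (see Thm. 3.1). *Let $E$ be a rational, truncating, homotopy invariant localizing invariant. If $E$ vanishes on the twisted enveloping algebras of locally free Lie algebroids on smooth affine varieties, then it vanishes on all almost commutative algebras.*

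The proof is an induction on the rank of a Lie algebroid. An abelian ideal in the generic stabilizer lowers the rank. When there is none, we are led to quotients of a semisimple enveloping algebra with a central character. The largest such quotient, for a regular character, is reached through the flag variety, where an abelian ideal reappears. The other quotients are split off from it using projective functors.

### 0.2 Relations to other work

Since [Bl1], the lattice property has been established for:

- separated schemes of finite type [Bl2];
- various stacks [HLP, ES, Kh];
- several derived categories and singularity categories [BW, Kh, BS];
- connective dg-algebras whose $H^0$ is finite-dimensional or a nilpotent extension of a commutative algebra of finite type, and certain categories of local systems [Ko].

For $U(\mathfrak g)$ itself, and for differential operators on a smooth variety, it follows from work of Quillen [Qu], Wodzicki [Wo] and Block [Blo]. These results use the regularity of $\operatorname{gr}A$ to identify the invariants of $A$ with those of $A_0$. For quotients that identification is false, already in the commutative case. To our knowledge, Theorem 0.2 is new even for primitive quotients of semisimple enveloping algebras.

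We rely on Konovalov's theorem that $\mathbf K^{\rm top}$ is truncating [Ko], and on the excision theorem of Land and Tamme [LT]. Their cdh descent theorem allows central coefficients, and Theorem 2.1 replaces it in our non-central situation. Its proof uses Deligne's décalage, in the form of [BO, §8].

The induction through abelian ideals and Heisenberg algebras is modelled on Dixmier's [Di, Chs. 4–5]. Lemma 1.8 is a form of the decomposition of a Weyl group algebra by two-sided cells [Lu]. Baum and Nistor [BN] combined cells with excision to compute the periodic cyclic homology of affine Hecke algebras.

The algebras treated here are in general neither smooth nor proper. We do not settle the conjecture for arbitrary smooth and proper dg-categories.

**Organization of the text.** Section 1 contains preliminaries. Section 2 proves the descent statements, and Section 3 the vanishing theorem. Section 4 applies it to the Chern character.

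### 0.3 Notations, conventions

- Algebras are associative $\mathbb C$-algebras. They are unital unless they are ideals or are called non-unital. The unitalization of $J$ is $J^+$.
- Schemes are separated and of finite type over $\mathbb C$, apart from generic fibres.
- $R$ is a finitely generated commutative algebra and $X=\operatorname{Spec}R$. If $R$ is a domain, $K$ is its fraction field and $M_K=K\otimes_RM$.

## 1 Preliminaries on invariants and enveloping algebras

### 1.1 Truncating invariants

**Definition 1.1.** An *invariant* is a Morita invariant functor $E$ from small dg-categories over $\mathbb C$ to a $\mathbb Q$-linear stable $\infty$-category, such that:

1. exact sequences go to fibre sequences;
2. $E(B)\simeq E(H^0B)$ for every connective dg-algebra $B$;
3. $E(B)\simeq E(B[s])$ for every algebra $B$.

We do not require $E$ to preserve filtered colimits. An algebra $B$ is *acyclic* if $E(B)=0$.

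Fix an invariant $E$. For non-unital $J$, let $E(J)$ be the fibre of $E(J^+)\to E(\mathbb C)$. A homomorphism $J\to J'$ is an *isogeny* if its kernel is nilpotent and its image contains a power of $J'$.

**Lemma 1.2.**

1. *For an ideal $J\subset B$, the sequence $E(J)\to E(B)\to E(B/J)$ is a fibre sequence.*
2. *$E$ inverts isogenies.*
3. *If $e\in\Lambda$ is an idempotent and $J\subset\Lambda e\Lambda$ is an ideal of $\Lambda$, then $E(eJe)\simeq E(J)$.*
4. *A perfect complex $P$ over $\Lambda$ defines a map $\tau_P:E(\operatorname{End}_{D(\Lambda)}P)\to E(\Lambda)$, compatible with extension of scalars. Suppose that $P$ is a bounded complex of finite free modules, on which $J$ acts by chain maps $\varphi_i:J\to\operatorname{End}(P_i)$. Then the resulting map $E(J)\to E(\Lambda)$ is $\sum(-1)^iE(\varphi_i)$.*

*Proof.* Statement (1) and the vanishing of $E$ on nilpotent algebras are [LT, Thm. B], in its $\mathbb C$-linear form. For (2), a power of $J'$ is an ideal both in $J'$ and in the image of $J$, with nilpotent quotients.

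For (3), the quotient $\operatorname{Perf}(\Lambda)/\operatorname{Perf}(e\Lambda e)$ is represented by a connective dg-algebra with $H^0=\Lambda/\Lambda e\Lambda$. This gives a fibre sequence
$$E(e\Lambda e)\to E(\Lambda)\to E(\Lambda/\Lambda e\Lambda).$$
The corresponding sequence for $\Lambda/J$ has the same third term, and comparing the two gives (3).

For (4), $\operatorname{End}_{D(\Lambda)}P$ is $H^0$ of the connective cover of $R\operatorname{End}(P)$, and this cover acts on $P$. The formula is additivity for the stupid filtration of $P$. ∎

Block sums of homomorphisms induce sums of maps. Polynomially homotopic homomorphisms induce the same map.

**Remark 1.3.** A *differential algebra* on a scheme $Y$ is a sheaf of algebras $\mathcal B$ with a homomorphism $\mathcal O_Y\to\mathcal B$, such that $\mathcal B$ is quasi-coherent and commutators with functions are locally nilpotent. Induction from $\mathcal O_Y$-modules to $\mathcal B$-modules preserves supports and takes compact generators to compact generators. So the localization theorem of Thomason and Neeman [TT, Ne] applies, and $E(\operatorname{Perf}(-,\mathcal B))$ satisfies Mayer–Vietoris for open covers of $Y$.

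### 1.2 Algebroids

**Definition 1.4.** An *algebroid* over $R$ is a finitely generated $R$-module $L$ with a Lie bracket, an $R$-linear Lie homomorphism $a:L\to\operatorname{Der}R$ (the anchor), and a central element $c\in\ker a$, such that
$$[\xi,g\eta]=g[\xi,\eta]+a(\xi)(g)\eta .$$
We write $U=U(L)$ for its enveloping algebra modulo the relation $c=1$. We say that $L$ *has rank* $r$ if $Rc\cong R$ and $L/Rc$ is projective of rank $r$.

The algebra $\operatorname{gr}U$ is a quotient of $\operatorname{Sym}_R(L/Rc)$, so $U$ is noetherian. If $L$ has a rank, then $\operatorname{gr}U=\operatorname{Sym}_R(L/Rc)$ by the PBW theorem [Ri]. The almost commutative algebras are exactly the quotients of the algebras $U(L)$: given $A$, take $R=A_0$, $L=A_1$ and $c=1$.

An ideal $I\subset R$ is *stable* if $a(L)I\subset I$. Then $IU=UI$. Since we are in characteristic zero, the radical and the minimal primes of a stable ideal are stable. If each $\xi\in L$ acts on a finite $R$-module $M$ with the Leibniz rule, the Fitting ideals of $M$ are stable. Indeed, $1+\varepsilon\xi$ is a semilinear automorphism of $M[\varepsilon]/(\varepsilon^2)$.

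An *$L$-scheme* is a scheme $Y\to X$ with an $R$-linear action of $L$ by vector fields, which lifts $a$ and kills $c$. Then $\mathcal O_Y\otimes_RL$ is a sheaf of algebroids, of the same rank if $L$ has one. Its enveloping sheaf $\mathcal U_Y=\mathcal O_Y\otimes_RU$ is a differential algebra.

A *projective $L$-scheme* is an $L$-scheme with a closed immersion $Y\subset\mathbb P^m\times X$ and an $R$-linear lift of the action of $L/Rc$ to $\mathcal O_Y(1)$. The immersion need not be equivariant. The *charts* of $Y$ are the inverse images of the standard affine open sets of $\mathbb P^m$ and of their intersections. They are affine. The blow-up of a stable ideal is an example.

**Notation 1.5.** Let $R$ be a domain. A statement holds *for small $I$* if it holds for all nonzero stable ideals contained in some fixed nonzero stable ideal. A quotient $A$ of $U$ is *generically acyclic* if $E(IA)=0$ for small $I$.

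**Lemma 1.6.** *Let $R$ be a domain, and $M$ a $U$-bimodule which is finitely generated on the right. If $M_K=0$, then $IM=0$ for small $I$.*

*Proof.* Some nonzero element of $R$ kills the generators, so the left annihilator of $M$ in $R$ is nonzero. It is stable because $a(\xi)(g)=\xi g-g\xi$. ∎

Call a $U$-sub-bimodule of a $U_K$-bimodule a *model* if it spans over $K$ and is finitely generated on the right. By the lemma, two models agree over $X\setminus V(I)$ for small $I$.

**Lemma 1.7.** *Let $A$ be a non-acyclic quotient of $U$, and $\mathfrak p$ a stable ideal with $\mathfrak pA=0$. Suppose that $A/IA$ is acyclic for every stable $I\supsetneq\mathfrak p$. Then $\mathfrak p$ is prime, and $A$ is not generically acyclic over $R/\mathfrak p$.*

*Proof.* The ideal $\sqrt{\mathfrak p}\,A$ is nilpotent, so $\mathfrak p$ is radical. If it is not prime, write $\mathfrak p=I_1\cap I_2$ with larger stable ideals $I_1,I_2$. The map
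$$A\to A/I_1A\times_{A/(I_1+I_2)A}A/I_2A$$
is surjective with square-zero kernel. Excision then gives $E(A)=0$, a contradiction. Finally, $E(IA)\simeq E(A)\ne0$ for every stable $I\supsetneq\mathfrak p$. ∎

### 1.3 Reminders on projective functors

Let $\mathfrak s_0$ be a complex semisimple Lie algebra with adjoint group $G$. Let $\mathsf U$ be its enveloping algebra over an algebraically closed extension of $\mathbb C$ of finite transcendence degree. Such a field is abstractly isomorphic to $\mathbb C$, so the classical theory applies.

Weights are $\rho$-shifted, and $\mathfrak m_\nu\subset\mathsf U$ is the ideal generated by the kernel of the central character of $\nu$. A weight is *dominant* if its pairing with a positive coroot is never a negative integer. Fix a dominant $\lambda$ and put $\mu=\lambda+2\rho$, which is dominant and regular.

A *projective functor* is a direct summand of $V\otimes-$ between categories of modules with given generalized central characters. We only use finite-dimensional representations $V$ of $G$. We need the following facts ([BG, §§3–5], [Ja, Chs. 4–7 and 10]).

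**(R1)** Finitely many primes contain $\mathfrak m_\nu$. Two distinct ones whose quotients have the same Gelfand–Kirillov dimension are incomparable. Let $\mathfrak J_d(\nu)$ be the intersection of those with quotient of dimension at most $d$. If $\theta$ is a projective functor from $\nu$ to $\nu'$, and $\mathfrak J$ is a power of $\mathfrak J_d(\nu)$, then a power of $\mathfrak J_d(\nu')$ kills $\theta(\mathsf U/\mathfrak J)$ on the left. This holds because the quotients of $\mathsf U$ by the left and right annihilators of a Harish-Chandra bimodule have the same dimension.

**(R2)** Let $\mathcal H$ be the category of finitely generated $\mathsf U$-bimodules whose adjoint action integrates to $G$, and which are killed by $\mathfrak m_\mu$ on the right and by a power of $\mathfrak m_\mu$ on the left. It is equivalent to a block of category $\mathcal O$. So it has finite length, finitely many simple objects, and finite global dimension. The assignment $\theta\mapsto\theta(\mathsf U/\mathfrak m_\mu)$ matches the indecomposable projective functors from $\mu$ to $\mu$ with the indecomposable projective objects of $\mathcal H$. The split Grothendieck ring of these functors is the group ring of the integral Weyl group of $\mu$.

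**(R3)** The translation functors $\theta'$ from $\lambda$ to $\mu$ and $\theta''$ from $\mu$ to $\lambda$ satisfy $\theta''\theta'\cong\mathrm{id}^{\oplus m}$ for some $m\ge1$.

For simple $M\in\mathcal H$, choose a finite projective resolution, with terms $\theta_i^M(\mathsf U/\mathfrak m_\mu)$. Let $\mathcal H_d\subset\mathcal H$ consist of the objects killed on the left by a power of $\mathfrak J_d(\mu)$.

**Lemma 1.8.** *For every $d$, the rational split Grothendieck group of projective functors from $\mu$ to $\mu$ contains a relation*
$$[\mathrm{id}]=\sum_\theta a_\theta[\theta]+\sum_M b_M\sum_i(-1)^i[\theta_i^M],$$
*where each $\theta$ in the first sum kills $\mathsf U/\mathfrak J_d(\mu)$, and each $M$ is a simple object of $\mathcal H_d$.*

*Proof.* By (R2) this group is a semisimple algebra $\mathcal R$, and $K_0(\mathcal H)_{\mathbb Q}$ is its regular module. By (R1), $\mathcal R_-=K_0(\mathcal H_d)_{\mathbb Q}$ is a left ideal.

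Let $\mathcal R_+$ be spanned by the indecomposable $\theta$ for which the simple top of $\theta(\mathsf U/\mathfrak m_\mu)$ is not in $\mathcal H_d$. For such $\theta$, the object $\theta(\mathsf U/\mathfrak J_d(\mu))$ is a quotient of $\theta(\mathsf U/\mathfrak m_\mu)$ lying in $\mathcal H_d$. So it is zero. By exactness $\theta$ kills all of $\mathcal H_d$, hence $\mathcal R_+\mathcal R_-=0$.

Write $\mathcal R_-=\mathcal Re$ with $e$ idempotent. An element $x\in\mathcal R_+\cap\mathcal R_-$ satisfies $x=xe=0$. The two subspaces have complementary dimensions, so $\mathcal R=\mathcal R_+\oplus\mathcal R_-$. ∎

## 2 Descent away from a stable ideal

### 2.1 Projective descent

Let $A$ be a quotient of $U$, and $Y\subset\mathbb P^m\times X$ a projective $L$-scheme. Let $\mathcal B$ be a quasi-coherent quotient algebra of $\mathcal U_Y$ such that $U\to\Gamma(Y,\mathcal B)$ factors through $A$. Put
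$$\mathcal T=\bigoplus_{j=0}^m\mathcal O(j),\qquad\mathcal E=\mathcal T\otimes\mathcal B\otimes\mathcal T^\vee,\qquad\Lambda=\Gamma(Y,\mathcal E).$$
Let $e\in\Lambda$ be the idempotent of the summand $\mathcal O$. The diagonal action on $\mathcal T\otimes\mathcal B$ gives a homomorphism $\mathcal U_Y\to\mathcal E$. It makes $\mathcal E$ a coherent module on each side, because every matrix entry is locally cyclic.

**Theorem 2.1.** *Let $I$ be a stable ideal. Suppose that the following modules vanish over $X\setminus V(I)$:*

*(a) $H^i(Y,\mathcal E)$ for $i>0$;*

*(b) $\Lambda/\Lambda e\Lambda$;*

*(c) the kernel and cokernel of $A\to\Gamma(Y,\mathcal B)$.*

*If $E(I\mathcal B(W))=0$ for every chart $W$, then $E(IA)=0$.*

We first record a finiteness statement.

**Lemma 2.2.** *The cohomology of a coherent left or right $\mathcal U_Y$-module $\mathcal M$ is finitely generated over $U$.*

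*Proof.* Choose a good filtration. Then $\operatorname{gr}\mathcal M$ is coherent over $\mathcal O_Y\otimes\operatorname{Sym}L$, so its cohomology is finite over $\operatorname{Sym}L$. For the induced filtration, $\operatorname{gr}H^i(\mathcal M)$ is a subquotient of $H^i(\operatorname{gr}\mathcal M)$. ∎

*Proof of Theorem 2.1.* Put $\mathcal E_n=I^n\mathcal E$ and $J_n=\Gamma(Y,\mathcal E_n)$.

*First step: uniform bounds.* Apply Lemma 2.2 over the Rees algebra $\bigoplus I^nt^n$. It shows that $\bigoplus_nH^i(\mathcal E_n)t^n$ is finitely generated over the corresponding enveloping algebra. Let $n_0\ge1$ bound the degrees of generators for all $i$. Then
$$\operatorname{im}\big(H^i(\mathcal E_{n+j})\to H^i(\mathcal E_n)\big)=I^jH^i(\mathcal E_n)\qquad(n\ge n_0).\tag{1}$$
For $i>0$ the generators are killed by a power of $I$. Since $I$ is stable, a single power $I^b$ kills all $H^i(\mathcal E_n)$ with $i>0$. We may assume that it also kills the modules in (b) and (c).

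*Second step: a dg-algebra.* The projection $p:Y\to\mathbb P^m$ is affine. For $n\ge1$, consider the differential algebra $\mathcal O\ltimes p_*(I^n\mathcal B)$ on $\mathbb P^m$, where the ideal keeps its own multiplication. By the hypothesis on charts, Lemma 1.2 and Remark 1.3, the inclusion of $\mathcal O$ in this algebra induces an equivalence on $E(\operatorname{Perf}(\mathbb P^m,-))$.

The bundle $\mathcal T$ generates $\operatorname{Perf}(\mathbb P^m)$ and has no higher self-extensions [Be]. Let $D$ be its endomorphism algebra. Let $C_n^\bullet$ be the ordered Čech algebra of $\mathcal E_n$ for the standard cover; it lives in degrees $0,\dots,m$. The module induced from $\mathcal T$ is a generator, with derived endomorphism algebra $D\ltimes C_n^\bullet$. Hence
$$E(D)\simeq E(D\ltimes C_n^\bullet).\tag{2}$$

*Third step: décalage.* Put $n_i=n_0+bi$ and
$$N^i=\{x\in C^i_{n_i}: dx\in C^{i+1}_{n_{i+1}}\}.$$
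Since $n_i+n_j\ge n_{i+j}$, this is a non-unital dg-subalgebra of $C_0^\bullet$. It is a $D$-bimodule, and it contains $C^\bullet_{n_m}$. We have $H^0(N^\bullet)=J_{n_0}$. For $i>0$, (1) gives
$$H^i(N^\bullet)=\operatorname{im}\big(H^i(\mathcal E_{n_i})\to H^i(\mathcal E_{n_{i-1}})\big)=0.$$
So we have inclusions of dg-algebras augmented over $D$,
$$D\ltimes J_{n_m}\subset D\ltimes C^\bullet_{n_m}\subset D\ltimes N^\bullet\supset D\ltimes J_{n_0},$$
and the last is a quasi-isomorphism. By (2) and excision, the map $E(J_{n_m})\to E(J_{n_0})$ is zero. But all inclusions between the $J_n$ with $n\ge1$ are isogenies. Therefore $E(J_n)=0$ for all $n\ge1$.

*Fourth step.* By (1), $J_n\subset I^{n-n_0}\Lambda$, so $J_n\subset\Lambda e\Lambda$ for large $n$. Lemma 1.2(3) shows that $eJ_ne=\Gamma(Y,I^n\mathcal B)$ is acyclic.

The map $I^nA\to eJ_ne$ is an isogeny. Its kernel lies in $I^nA$ and is killed by $I^b$, so it is nilpotent. Its image contains $(eJ_ne)^k$ for large $k$, because $(eJ_ne)^k\subset I^{nk-n_0}\Gamma(Y,\mathcal B)$. Thus $E(IA)\simeq E(I^nA)=0$. ∎

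**Remark 2.3.** Suppose that $R$ is a domain and that the modules (a)–(c) vanish over $K$. By Lemmas 1.6 and 2.2, they vanish over $X\setminus V(I)$ for small $I$.

This applies in the *birational case*, where $Y$ is integral and birational to $X$, and $\mathcal B$ is the image of $\mathcal U_Y$ in $A_K$. If $Y$ is the blow-up of $I$, the modules (a)–(c) vanish outside that same $V(I)$, provided $I$ kills the kernel of $A\to A_K$.

### 2.2 Enveloping algebras over a singular base

Consider the following condition on $E$.

**(H)** $U(L)$ is acyclic whenever $R$ is smooth and $L$ has a rank.

**Proposition 2.4.** *If (H) holds, then $U(L)$ is acyclic for every $R$ and every algebroid $L$ which has a rank.*

*Proof.* Take a counterexample with $\dim R$ minimal. Divide by a stable ideal which is maximal among those leaving a counterexample. By Lemma 1.7, $R$ is now a domain and $U$ is not generically acyclic.

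By [Te, Thm. 1.2.1], $X$ has a resolution $Y$ by a sequence of blow-ups which is functorial for regular morphisms of quasi-excellent schemes. Apply functoriality to $R\to R[[\varepsilon]]$ and to the automorphisms $\exp(\varepsilon a(\xi))$. It shows that the successive centres are stable. So $Y$ is a projective $L$-scheme, with $\mathcal O(1)$ a product of powers of the exceptional ideals.

Let $I\ne0$ be stable and let $W$ be a chart. Then $\mathcal U_Y(W)$ is acyclic by (H), and $\mathcal U_Y(W)/I\,\mathcal U_Y(W)$ is acyclic by minimality of the dimension. Theorem 2.1 makes $U$ generically acyclic, a contradiction. ∎

### 2.3 Galois descent

Let $R$ be a domain. The derivations $a(\xi)$ extend uniquely to $\bar K$. A finite extension $K'/K$ is *admissible* if the integral closure of $R$ in $K'$ is stable under them.

In characteristic zero, derivations of a noetherian domain preserve its normalization [Se]. So it is enough that $K'$ be the fraction field of some finite stable $R$-subalgebra. We obtain three sources of admissible extensions.

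- Composita and Galois closures of admissible extensions are admissible.
- If $Y$ is an integral $L$-scheme, proper and dominant over $X$, then $\Gamma(Y,\mathcal O)_K$ is admissible.
- If $y\in\bar K$ is a *constant*, meaning that $a(L)y=0$, then $K(y)$ is admissible. Take for $Y$ the closure of the point $y$ in $X\times\mathbb P^1$.

If $K'/K$ is finite, a two-sided ideal of $U_K$ spans a two-sided ideal of $K'\otimes_KU_K$. Indeed, $K'/K$ is étale and each $u\in U_K$ is killed by a power of the diagonal ideal, so $uK'\subset K'uK$. Thus $K'\otimes_RA$ is an algebra for every quotient $A$ of $U$. For a stable finitely generated $R$-subalgebra $S\subset K'$, let $A_S$ be the image of $S\otimes_RU$ in it.

**Proposition 2.5.** *Let $K'/K$ be an admissible Galois extension. Suppose that $A_S$ is generically acyclic over $S$ for every $S$ as above with fraction field $K'$. Then $A$ is generically acyclic.*

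*Proof.* Let $\Gamma$ be the Galois group and $R'$ the integral closure of $R$ in $K'$. A nonzero stable ideal of any $S$ meets $R$ in a nonzero stable ideal. So $IS$ is small when $I\subset R$ is small.

*Cyclic subgroups.* Let $C\subset\Gamma$ be cyclic of order $n$. Let $M\subset R'$ be the eigenspace of a faithful character of $C$. It is a stable $R'^C$-module of rank one, so its blow-up $Y=\operatorname{Proj}\bigoplus M^j$ is a projective $L$-scheme over $\operatorname{Spec}R'^C$.

On a chart $\operatorname{Spec}S$ we have $MS=yS$ for some $y\in M$. Then $y^n\in S$ and $a(\xi)(y)/y\in S$. The ring $S'=S[y]$ is stable, has fraction field $K'$, and
$$A_{S'}=\bigoplus_{0\le j<n}y^jA_S.$$
Left multiplication gives a homomorphism $IA_{S'}\to M_n(IA_S)$. Its restriction to $IA_S$ is $\bigoplus_j\sigma^j$, where $\sigma(u)=y^{-1}uy$.

The formula $\xi\mapsto\xi+s\,a(\xi)(y)/y$ defines a polynomial family of automorphisms of $S\otimes_RU$. For integral $s$ it is $\sigma^s$, which preserves the kernel of the map to $A_S$. So the whole family preserves this kernel, and each $\sigma^j$ is homotopic to the identity of $IA_S$. Multiplication by $n$ on $E(IA_S)$ therefore factors through $E(IA_{S'})$, which vanishes for small $I$. By Theorem 2.1, $E(IA_{R'^C})=0$ for small $I$.

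*The whole group.* Put $J=IA_{R'}$. For any subgroup $C$, let $e$ be the averaging idempotent of $\Lambda=A_{R'}\rtimes C$. Since $K'\rtimes C$ is simple, Lemma 1.6 gives $J\rtimes C\subset\Lambda e\Lambda$ for small $I$. By Lemma 1.2(3),
$$E(J\rtimes C)\simeq E(J^C)=E(IA_{R'^C}).$$

The representation ring of $\Gamma$ acts on $E(J\rtimes\Gamma)$ by tensor product. The action of $\mathbb C[\Gamma/C]$ is restriction followed by induction, so it factors through $E(J\rtimes C)$. By Artin's induction theorem, $1$ is a rational combination of these representations with $C$ cyclic. Hence $E(IA_{R'^\Gamma})=0$. Finally, $IA\to IA_{R'^\Gamma}$ is an isogeny for small $I$, by Lemma 1.6. ∎

### 2.4 Continuous bimodules

Let $R$ be a domain and $(f)$ a nonzero stable principal ideal. Then $fU=Uf$. For a quotient $B$ of $U[1/f]$, let $B_0$ be the image of $U$ in $B$, and put
$$E^\circ(B)=E(fB_0).$$
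By Lemma 1.2 this is also $E(M_n(f^NB_0))$ for all $n,N\ge1$.

A possibly non-unital homomorphism $M_{n'}(B')\to M_n(B)$ is *continuous* if it maps $M_{n'}(f^NB'_0)$ into $M_n(fB_0)$ for some $N$. It then maps $M_{n'}(f^{Nk}B'_0)$ into $M_n(f^kB_0)$ for every $k$. So continuous homomorphisms compose, and they act on $E^\circ$.

Conjugation by $g\in GL_n(B)$ is continuous and acts as the identity. Indeed, conjugation by $\operatorname{diag}(g,1)$ restricts to it on the first corner of $M_{2n}(B)$, and to the identity on the second.

Let $P$ be a $(B',B)$-bimodule which is finitely generated and projective over $B$. Writing $P$ as a summand of $B^n$ gives a homomorphism $B'\to M_n(B)$, unique up to stabilization and conjugation. We call $P$ *continuous* if this homomorphism is. It then defines a map
$$[P]:E^\circ(B')\to E^\circ(B).$$
Sums, summands and tensor products of continuous bimodules are continuous. Sums give sums of maps, and tensor products give composites.

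**Example 2.6.** Let $V_0$ be a finite $R$-module with an $R$-linear action of $L/Rc$ satisfying the Leibniz rule, and suppose that $V_0[1/f]$ is projective. Then $V_0\otimes_RB$, with the diagonal left action of $U[1/f]$, is continuous. To see this, write $V_0[1/f]$ as a summand of $R[1/f]^n$. The algebra $U$ preserves the image of $V_0\otimes_RB_0$, so its matrices have bounded denominators. The element $f$ acts by multiplying coordinates by $f$.

**Proposition 2.7.** *Let $P_\bullet$ be a bounded complex of continuous $(B',B)$-bimodules, and let $\bar B$ be a quotient of $B$. Let $\mathfrak k\subset B'$ be an ideal which kills each $P_i\otimes_B\bar B$. Suppose that each element of $\mathfrak k$ acts null-homotopically on $P_\bullet$ as a complex of right modules. If $E^\circ(B)=0$, then*
$$\sum_i(-1)^i[P_i\otimes_B\bar B]:E^\circ(B'/\mathfrak k)\to E^\circ(\bar B)$$
*is zero.*

*Proof.* Write $P_i$ as a summand of $B^{n_i}$, and extend the differential by zero. After rescaling these embeddings by powers of $f$, the differential has entries in $fB_0$. It then defines a complex $Q$ of free modules over $\Lambda=(fB_0)^+$. For large $N$, the algebra $J=f^NB'_0$ acts on $Q$ by chain maps $\varphi$ with entries in $fB_0$.

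Put $\mathfrak k_0=\mathfrak k\cap J$. Let $y_1,\dots,y_s$ generate the right ideal $\mathfrak k\cap B'_0$. Choose null-homotopies $h_j$ of $\varphi(y_j)$, with entries in $B$. An element of $\mathfrak k_0^{\,k}$ is a sum of terms $f^{N(k-2)}y_jz$ with $z\in J$. Such a term has the null-homotopy
$$\varphi(f^{N(k-2)})\,h_j\,\varphi(z).$$
For large $k$, independently of $z$, its entries lie in $fB_0$. So we obtain a homomorphism $J/\mathfrak k_0^{\,k}\to\operatorname{End}_{D(\Lambda)}Q$.

Consider the composite
$$E^\circ(B'/\mathfrak k)\simeq E(J/\mathfrak k_0^{\,k})\xrightarrow{\ \tau_Q\ }E(\Lambda)\to E\big((f\bar B_0)^+\big)\to E^\circ(\bar B),$$
whose last arrow discards the summand $E(\mathbb C)$. It factors through $E^\circ(B)=0$. After extension of scalars to $(f\bar B_0)^+$, the algebra $J/\mathfrak k_0^{\,k}$ acts by chain maps. So the composite is the stated alternating sum, by Lemma 1.2(4). ∎

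## 3 The vanishing theorem

**Theorem 3.1.** *If an invariant $E$ satisfies (H), then every almost commutative algebra is acyclic.*

The proof takes up this section. Until §3.4, $R$ is a domain, $L$ has rank $r$, and $A$ is a quotient of $U$. We assume (H), and we make the induction hypothesis that *all quotients of enveloping algebras of algebroids of rank less than $r$ are acyclic*.

### 3.1 The generic stabilizer

Let $\mathfrak h$ be the kernel of the anchor on $L_K$. It is a Lie algebra over $K$ containing $c$. Each $\xi\in L$ acts on it by the semilinear derivation $\operatorname{ad}\xi$, which depends $R$-linearly on $\xi$.

**Remark 3.2.** Let $Z$ be a reduced closed subvariety of a product of Grassmannians of $\mathfrak h$. Suppose that its definition uses only $(\mathfrak h,c)$ and commutes with field extension. Then $Z$ and its components are stable under $L$. Indeed, $\exp(\varepsilon\operatorname{ad}\xi)$ is an isomorphism between the extensions of $(\mathfrak h,c)$ to $K((\varepsilon))$ along $\exp(\varepsilon a(\xi))$ and along the inclusion.

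Now let $Z$ be any integral stable closed subvariety. Its closure $Y$ in the corresponding product of Grassmann bundles of $L$ is a projective $L$-scheme for the Plücker embedding. The operators $\operatorname{ad}\xi$ act on $Y$ and on its tautological bundles. These actions are $R$-linear in $\xi$, because they are so over $Z$.

**Lemma 3.3.** *At least one of the following holds.*

1. *$\mathfrak h\otimes\bar K$ has an $L$-stable abelian subalgebra strictly containing $\bar Kc$.*
2. *The radical $\mathfrak r$ of $\mathfrak h$ is a Heisenberg algebra with centre $Kc$, possibly equal to $Kc$.*

*Proof.* Work over $\bar K$ and suppose that (1) fails. Let $\mathfrak n$ be the largest nilpotent ideal. It is stable by Remark 3.2, so its centre is $\bar Kc$.

If $\mathfrak n$ had class at least $3$, the next-to-last nonzero term of its lower central series would be abelian, stable and not central. Adding $\bar Kc$ to it would give (1). So $\mathfrak n$ is Heisenberg.

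The commutative Lie algebra $\mathfrak r/\mathfrak n$ acts on the symplectic space $\mathfrak n/\bar Kc$. A generalized weight space of nonzero weight would be isotropic, and stable by Remark 3.2. Its inverse image would give (1). So all weights vanish, $\mathfrak r$ is nilpotent by Engel's theorem, and $\mathfrak r=\mathfrak n$. ∎

### 3.2 The case of an abelian ideal

**Lemma 3.4.** *Let $\mathfrak a\subset L$ be an abelian ideal and $R$-submodule which contains $c$ and has zero anchor. If $L/\mathfrak a$ is projective of rank less than $r$, then every quotient of $U$ is acyclic.*

*Proof.* The subalgebra $R'\subset U$ generated by $R$ and $\mathfrak a$ is commutative, finitely generated, and normalized by $L$. So $L'=R'+R'L$ is an algebroid over $R'$ for the commutator, with distinguished element $1$. By PBW, $L'/R'\cong R'\otimes_RL/\mathfrak a$. Thus $L'$ has rank less than $r$, and $U$ is a quotient of $U(L')$. ∎

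**Proposition 3.5.** *In case (1) of Lemma 3.3, $A$ is generically acyclic.*

*Proof.* The abelian subalgebra defines a stable closed point of a Grassmannian of $\mathfrak h$. Its residue field is admissible, by Remark 3.2 and §2.3. By Proposition 2.5 we may assume that the point is rational.

Its closure $Y$ is a projective $L$-scheme birational to $X$. The tautological subbundle is an abelian ideal of $\mathcal O_Y\otimes L$ with zero anchor, since this holds generically. By Lemma 3.4, all quotients of $\mathcal U_Y(W)$ are acyclic on every chart $W$. The birational case of Theorem 2.1 concludes. ∎

### 3.3 The case of a Heisenberg radical

Assume case (2) of Lemma 3.3. Let $H\subset U_K$ be the $K$-algebra generated by $\mathfrak h$, and $H_0\subset H$ the Weyl algebra generated by $\mathfrak r$.

Choose a Levi subalgebra of $\mathfrak h$. It acts on $H_0$ through a Lie homomorphism $x\mapsto q_x$ into the quadratic elements. The elements $x-q_x$ commute with $H_0$ and form a semisimple Lie algebra $\mathfrak s\cong\mathfrak h/\mathfrak r$. We have
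$$H=H_0\otimes_KU(\mathfrak s).$$
The algebra $\mathfrak s$ is the derived algebra of the centralizer of $\mathfrak r$ in $\mathfrak h+(H_0)_{\le2}$. So it is stable under $\operatorname{ad}L$.

**Lemma 3.6.** *The algebra $U_K$ is free over $U(\mathfrak s)$. Its ideals are exactly the $\mathfrak jU_K$, for $\mathfrak j$ an $L$-stable ideal of $U(\mathfrak s)$.*

*Proof.* Choose $\xi_1,\dots,\xi_p\in L_K$ forming a basis modulo $\mathfrak h$, and $x_j\in K$, such that $a(\xi_i)(x_j)=\delta_{ij}$. By PBW, $U_K=\bigoplus_\alpha H\xi^\alpha$. The $x_j$ commute with $H$, and $[\xi^\alpha,x_j]=\alpha_j\xi^{\alpha-e_j}$.

Taking iterated commutators, we see that an ideal contains all the coefficients of each of its elements. So it is generated by its intersection with $H$. Since $H_0$ is central simple, it is generated by its intersection with $U(\mathfrak s)$, which is stable. Conversely, a stable $\mathfrak j$ satisfies $\mathfrak jU_K=U_K\mathfrak j$. ∎

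**Proposition 3.7.** *If the centre of $U(\mathfrak s)$ maps into the image of $K$ in $A_K$, then $A$ is generically acyclic.*

*Proof.* If $A_K=0$, use Lemma 1.6. If $\mathfrak s=0$ and $A_K\ne0$, then $A=U$ by Lemma 3.6, and Proposition 2.4 applies to $U$ and to $U/IU$. So assume that $\mathfrak s\ne0$ and $A_K\ne0$.

*First step: reduction to constant data.* Let $\mathfrak s_0$ be the complex semisimple Lie algebra of the same type as $\mathfrak s$, with adjoint group $G$. The fields of definition of the geometric components of the variety of parabolic subalgebras of $\mathfrak s$ are admissible, by Remark 3.2 and §2.3. So by Proposition 2.5 we may assume that $\mathfrak s$ is an inner form.

Identify $\mathfrak s\otimes\bar K$ with $\mathfrak s_0\otimes\bar K$, so that the Galois action is given by a cocycle in $G(\bar K)$. Each $\xi\in L$ acts as $a(\xi)+\operatorname{ad}\omega(\xi)$, for a unique $\omega(\xi)\in\mathfrak s_0\otimes\bar K$.

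Let $k$ be the field of constants of $K$. The constants of $\bar K$ form its algebraic closure $\bar k$. For a rational $G$-module $M$ over $k$, let $M^\natural$ be the $K$-form of $M\otimes_k\bar K$ given by the cocycle, with $\xi$ acting as $a(\xi)+\omega(\xi)$. This is an exact tensor functor, and it takes the enveloping algebra of $\mathfrak s_0\otimes k$ to $U(\mathfrak s)$.

A stable ideal of $U(\mathfrak s)\otimes\bar K$ is stable under inner derivations, hence under the $a(\xi)$ acting on scalars. It is therefore defined over $\bar k$. By Lemma 3.6 and our hypothesis, $A_K$ corresponds to an ideal $\mathfrak J_A\subset\mathsf U$ containing some $\mathfrak m_\lambda$, with $\lambda$ dominant.

We shall use finitely many weights, ideals, bimodules and morphisms from §1.3. They are defined over a finite extension of $k$. By Proposition 2.5 we may assume that they are defined over $k$. For an ideal $\mathfrak J$, write $A(\mathfrak J)$ for the image of $U$ in $U_K/\mathfrak J^\natural U_K$.

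Let $I$ be small, and let $\operatorname{Spec}S$ be a chart of the blow-up of $I$, with $IS=(f)$. Then $\operatorname{Spec}S[1/f]$ is open in $X\setminus V(I)$. We apply §2.4 over $S$, and put
$$B(\mathfrak J)=A(\mathfrak J)_S[1/f],\qquad E^\circ(\mathfrak J)=E^\circ(B(\mathfrak J)).$$
By Theorem 2.1 and Remark 2.3, it suffices to prove that $E^\circ(\mathfrak J_A)=0$ for small $I$ and for every chart.

*Second step: $E^\circ(\mathfrak m_\mu)=0$.* To a Borel subalgebra $\mathfrak b\subset\mathfrak s$ with nilradical $\mathfrak u$ we attach two subspaces of $\mathfrak h$. The first is its inverse image $\hat{\mathfrak b}$. The second is an abelian subalgebra $\mathfrak a(\mathfrak b)\subset\hat{\mathfrak b}$ strictly containing $Kc$, defined as follows. Put $V=\mathfrak r/Kc$.

- If $[\mathfrak s,V]\ne0$, take the inverse image in $\mathfrak r$ of the $\mathfrak u$-invariants of $[\mathfrak s,V]$. These invariants are isotropic, because two nonzero highest weights never sum to zero.
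- If $[\mathfrak s,V]=0$, then $\mathfrak s$ is the last term of the derived series of $\mathfrak h$. Take the sum of $Kc$ and the centre of $\mathfrak u$.

This embeds the flag variety $Y_K$ of $\mathfrak s$ in a product of two Grassmannians. By Remark 3.2 its closure $Y$ is a projective $L$-scheme. Elements of $\hat{\mathfrak b}$ fix the point $\mathfrak b$. So the tautological bundle $\mathfrak a$ has zero anchor on $Y$, and it is an abelian ideal of $\mathcal O_Y\otimes L$. By Lemma 3.4, all quotients of $\mathcal U_Y(W)$ are acyclic on every chart $W$.

Let $\mathcal D_\mu$ be the sheaf of twisted differential operators on $Y_K$ with parameter $\mu$. We use the theorem of Beilinson and Bernstein [BB]. For dominant regular $\mu'$, quasi-coherent $\mathcal D_{\mu'}$-modules are globally generated and have no higher cohomology, and $\Gamma(\mathcal D_{\mu'})=U(\mathfrak s)/\mathfrak m_{\mu'}^\natural$.

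The sheaf $\mathcal D_\mu$ is the quotient of $\mathcal O\otimes U(\mathfrak s)$ by an ideal, which is $L$-stable because $\mu$ is constant. Hence
$$\mathcal B_K=\mathcal D_\mu\otimes_{U(\mathfrak s)}U_K$$
is a quotient algebra of $\mathcal U_{Y_K}$. Let $\mathcal B$ be the image of $\mathcal U_Y$ in it.

We check conditions (a)–(c) of Theorem 2.1 over $K$, for the algebra $A(\mathfrak m_\mu)$. Put $\mathcal D=\mathcal T\otimes\mathcal D_\mu\otimes\mathcal T^\vee$. Then $\mathcal E_K=\mathcal D\otimes_{U(\mathfrak s)}U_K$, and $U_K$ is free over $U(\mathfrak s)$. Let $\nu$ be the weight of the ample bundle $\mathcal O(1)$.

(a) The sheaf $\mathcal O(j)\otimes\mathcal D_\mu\otimes\mathcal O(-l)$ is a module over $\mathcal D_{\mu+j\nu}$. The weight $\mu+j\nu$ is dominant regular for $j\ge0$, so there is no higher cohomology.

(b) For the same reason the functor $\Gamma(\mathcal O(j)\otimes-)$ is exact on $\mathcal D_\mu$-modules. So $\mathcal D_\mu\otimes\mathcal O(-j)$ is projective. It is coherent and globally generated, hence a summand of some $\mathcal D_\mu^{\oplus n}$. Thus $e$ generates the unit ideal of $\Gamma(\mathcal D)$, and so of $\Lambda_K$.

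(c) We have $\Gamma(\mathcal B_K)=\Gamma(\mathcal D_\mu)\otimes_{U(\mathfrak s)}U_K=A(\mathfrak m_\mu)_K$.

So (a)–(c) hold over $X\setminus V(I)$ for small $I$. Now carry out the same construction over $S$. It agrees with the one above over $S[1/f]$. Theorem 2.1, applied to the ideal $(f)$, gives $E^\circ(\mathfrak m_\mu)=0$.

*Third step: projective functors act.* Let $M$ be a Harish-Chandra bimodule. Put $\widetilde M=M^\natural\otimes_{U(\mathfrak s)}U_K$, with the left action
$$\xi(m\otimes u)=\xi m\otimes u+m\otimes\xi u .$$
This is an exact monoidal functor to $U_K$-bimodules. Since $\mathfrak r$ acts trivially on $M^\natural$, the subalgebra $\mathfrak s\subset U_K$ acts on $\widetilde M$ through its left action on $M^\natural$. So if $\mathfrak J'$ kills $M$ on the left, then $\mathfrak J'^\natural$ kills $\widetilde M$.

The functor takes $V\otimes\mathsf U/\mathfrak J$ to $V^\natural\otimes_KA(\mathfrak J)_K$, for any finite-dimensional $G$-module $V$. The space $V^\natural$ is spanned by a finite stable $R$-submodule $V_0$. Indeed, $V$ is a quotient of a sum of tensor powers of $\mathfrak s_0$, and for $\mathfrak s\cong\mathfrak h/\mathfrak r$ one can take the image of $\mathfrak h\cap L$.

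For small $I$, our finitely many modules $V_0$ are locally free outside $V(I)$, since Fitting ideals are stable. By Lemma 1.6 we may also assume that, outside $V(I)$, our morphisms preserve the models given by $V_0\otimes A(\mathfrak J)$ and our exact sequences remain exact.

Thus $\theta(\mathsf U/\mathfrak J)$ yields a summand of $V_0\otimes B(\mathfrak J)$, which is continuous by Example 2.6. If $\mathfrak J'$ kills $\theta(\mathsf U/\mathfrak J)$ on the left, we get a map
$$[\theta]:E^\circ(\mathfrak J')\to E^\circ(\mathfrak J).$$
These maps are additive in $\theta$ and compatible with composition.

*Fourth step: $E^\circ(\mathfrak J_d(\mu))=0$.* Write $\mathfrak J=\mathfrak J_d(\mu)$. By (R1), for large $n$ all functors in Lemma 1.8 define maps $E^\circ(\mathfrak J^n)\to E^\circ(\mathfrak J)$.

The functors in the first sum give zero. For a simple $M\in\mathcal H_d$, the $\theta_i^M$ give a complex of continuous bimodules which is a projective resolution over $B(\mathfrak m_\mu)$. The bimodule it resolves is killed on the left by the ideal defining $B(\mathfrak J^n)$. So each element of that ideal acts null-homotopically. By Proposition 2.7 and the second step, $\sum(-1)^i[\theta_i^M]=0$.

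Lemma 1.8 now shows that $[\mathrm{id}]$ is zero. It is also an equivalence, by nil-invariance. Hence $E^\circ(\mathfrak J)=0$.

*Fifth step: conclusion.* For suitable $n$ and $n'$, the functors of (R3) give maps
$$E^\circ(\mathfrak J_d(\lambda)^{n'})\xrightarrow{[\theta'']}E^\circ(\mathfrak J_d(\mu)^n)\xrightarrow{[\theta']}E^\circ(\mathfrak J_d(\lambda)).$$
The composite is $m$ times an equivalence, and the middle term is zero. So $E^\circ(\mathfrak J_d(\lambda))=0$ for all $d$.

For $\mathfrak J\supset\mathfrak m_\lambda$, nil-invariance shows that $E^\circ(\mathfrak J)$ depends only on the closed subset $Z$ defined by $\mathfrak J$ in the finite prime spectrum of $\mathsf U/\mathfrak m_\lambda$. Call it $\epsilon(Z)$. For small $I$, the algebra $B(\mathfrak J_1\cap\mathfrak J_2)$ is the fibre product of $B(\mathfrak J_1)$ and $B(\mathfrak J_2)$ over $B(\mathfrak J_1+\mathfrak J_2)$. The corresponding map for the algebras $fB_0$ is an isogeny, since all are finite $U$-modules after base change to $S$. So $\epsilon$ satisfies Mayer–Vietoris for closed covers.

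Let $x$ be a generic point of $Z$. By Mayer–Vietoris, the fibre $\epsilon_x$ of $\epsilon(Z)\to\epsilon(Z\setminus\{x\})$ does not depend on $Z$. Let $Z_d$ be defined by $\mathfrak J_d(\lambda)$. The points of $Z_d\setminus Z_{d-1}$ are pairwise incomparable by (R1), so
$$\operatorname{fib}\big(\epsilon(Z_d)\to\epsilon(Z_{d-1})\big)=\bigoplus_{x\in Z_d\setminus Z_{d-1}}\epsilon_x .$$
Hence every $\epsilon_x$ vanishes, and so does every $\epsilon(Z)$. In particular $E^\circ(\mathfrak J_A)=0$. ∎

### 3.4 End of the proof

*Proof of Theorem 3.1.* We first treat algebroids of rank $r$, by induction on $r$. The induction hypothesis is empty for $r=0$.

Suppose that $U$ has a non-acyclic quotient. Choose one, $A$, for which the kernel of $R\to A$ is maximal. This kernel is stable. By Lemma 1.7, after dividing by it, we may assume that $R$ is a domain, that $A$ is not generically acyclic, and that $R$ injects into every non-acyclic quotient of $U$. By Proposition 3.5 we are in case (2) of Lemma 3.3.

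Let $\mathcal Z\subset U$ be the $R$-algebra generated by the elements of $U_{\le n}$ which lie in the centre of $U(\mathfrak s)$. It is commutative, finitely generated, and stable under $\operatorname{ad}L$. Take $n$ so large that $\mathcal Z_K$ is the whole centre. Then $\operatorname{Spec}\mathcal Z$ is an $L$-scheme, and multiplication makes $U$ a quotient of the enveloping algebra of $\mathcal Z\otimes_RL$.

Among the non-acyclic quotients of $U$, choose $A'$ with $\mathfrak p=\ker(\mathcal Z\to A')$ maximal. By Lemma 1.7, $S=\mathcal Z/\mathfrak p$ is a domain, over which $A'$ is not generically acyclic. Moreover $R\subset S$.

Since $\mathfrak h$ commutes with $\mathcal Z$, the generic stabilizer of the rank $r$ algebroid $S\otimes_RL$ is $\operatorname{Frac}(S)\otimes_K\mathfrak h$. Its radical is Heisenberg. By construction, the centre of the corresponding semisimple enveloping algebra maps into $\operatorname{Frac}(S)$. This contradicts Proposition 3.7, and completes the induction.

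Now let $L$ be arbitrary, and suppose that $U$ has a non-acyclic quotient $A$. By Lemma 1.7 we may assume that $R$ is a domain and that $A$ is not generically acyclic. Replace $L$ by $L\oplus Rc'$, with $c'$ as the distinguished element. Then $A$ is still a quotient of the enveloping algebra.

Let $Y$ be the blow-up of the first nonzero Fitting ideal of $L$, which is stable. By [Li, Lemma 1], the quotient of $\mathcal O_Y\otimes L$ by its torsion is locally free. The torsion is an ideal with zero anchor. So on each chart this quotient is an algebroid which has a rank.

The image $\mathcal B$ of $\mathcal U_Y$ in $A_K$ is a quotient of its enveloping sheaf. By the first part, $\mathcal B(W)$ and $\mathcal B(W)/I\mathcal B(W)$ are acyclic on every chart. Theorem 2.1 makes $A$ generically acyclic, a contradiction. ∎

## 4 New cases of the lattice conjecture

We write $\mathbf K^{\rm top}_{\mathbb C}=\mathbf K^{\rm top}\wedge H\mathbb C$. Both $\mathrm{HP}$ and $\mathbf K^{\rm top}_{\mathbb C}$ are invariants in the sense of Definition 1.1.

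For $\mathrm{HP}$, condition (1) is due to Keller [Ke], and conditions (2) and (3) to Goodwillie [Go]. For $\mathbf K^{\rm top}_{\mathbb C}$, condition (1) is in [Bl1, §3.1] and condition (2) is [Ko, Thm. 1.2]. Condition (3) holds because the K-theory presheaves of $B$ and $B[s]$ are $\mathbb A^1$-homotopy equivalent, and topological realization inverts $\mathbb A^1$-equivalences [Bl1, §2.2].

Hence the fibre $F$ of $\mathrm{Ch}$ is an invariant too.

### 4.1 The case of a smooth base

The next statement is a consequence of results of Quillen and Block.

**Proposition 4.1.** *If $R$ is smooth and $L$ has a rank, then $R\to U$ induces equivalences on $\mathbf K^{\rm top}$ and on $\mathrm{HP}$.*

*Proof.* Let $R''$ be a smooth commutative algebra. Then $\operatorname{gr}(U\otimes R'')$ is the symmetric algebra of a finite projective module over the regular ring $R\otimes R''$. By [Qu, §6, Thm. 7], $U\otimes R''$ is regular noetherian and $K(R\otimes R'')\simeq K(U\otimes R'')$. Both rings have vanishing negative K-groups. Topological realization depends only on the restriction of a presheaf to smooth affine schemes [Bl1, §2.5]. This proves the first assertion.

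Filter the cyclic complex of $U$ by total degree. Its graded pieces are the homogeneous components of the cyclic complex of $\operatorname{gr}U$, and the component of degree zero is the cyclic complex of $R$. In positive degree, Connes' periodicity operator vanishes [Go], so $\mathrm{HC}_n$ is a quotient of $\mathrm{HH}_n$. The latter vanishes for $n>\dim\operatorname{gr}U$, because $\operatorname{gr}U$ is smooth. So the relative cyclic homology of $R\to U$ is bounded, and the relative periodic homology is zero. ∎

### 4.2 Almost commutative algebras

**Theorem 4.2.** *Let $A$ be almost commutative, for example $A=U(\mathfrak g)/J$ with $\mathfrak g$ any finite-dimensional Lie algebra and $J$ any two-sided ideal. Then*
$$\mathrm{Ch}:\mathbf K^{\rm top}(A)\wedge H\mathbb C\longrightarrow\mathrm{HP}(A)$$
*is an equivalence, and $\mathrm{HP}_0(A)$ and $\mathrm{HP}_1(A)$ are finite-dimensional.*

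*Proof.* Blanc's comparison theorem [Bl1, §4.1] gives $F(R)=0$ for smooth $R$. By Proposition 4.1, $F$ satisfies (H). Theorem 3.1 gives $F(A)=0$.

For the second assertion, regard $\mathrm{HP}$ as an invariant with values in the Verdier quotient of $D(\mathbb C)$ by the complexes whose cohomology is finite-dimensional in each degree. It satisfies (H), by Proposition 4.1 and the finiteness of de Rham cohomology. Apply Theorem 3.1 again. ∎

In particular, $\mathbf K^{\rm top}_i(A)\otimes\mathbb Q$ is a finite-dimensional rational structure on $\mathrm{HP}_i(A)$, functorial in $A$.

**Corollary 4.3.** *The lattice property holds for:*

1. *every connective dg-algebra whose $H^0$ is a nilpotent extension of an almost commutative algebra;*
2. *$\operatorname{Perf}(Y,\mathcal B)$, where $Y$ is a scheme and $\mathcal B$ is a differential algebra whose sections over affine open sets are almost commutative.*

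*Proof.* The invariant $F$ is truncating and nil-invariant, which gives (1). Remark 1.3 gives (2). ∎

Case (2) covers every quasi-coherent quotient of the enveloping sheaf of a coherent Lie algebroid. Taking $\mathcal B=\mathcal O_Y$ recovers the theorem for singular schemes.

**Remark 4.4.** Generation in degrees $0$ and $1$ is what provides the algebroid on which the induction runs. We do not know whether the lattice property holds for every filtered algebra whose associated graded algebra is commutative and finitely generated.
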